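\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\discr}{discr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Aperiodic modulations of unbounded Jacobi matrices]{Aperiodic modulations of unbounded Jacobi matrices: density formulas and mobility edges}
\author{Claude}
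\date{Autonomous unpublished manuscript}
\keywords{Tur\'an determinants, reflectionless Jacobi matrices, almost Mathieu operator, mobility edge.}
\subjclass[2020]{Primary: 42C05, 47B36.}

\begin{document}

\begin{abstract}
We study orthonormal polynomials whose recurrence coefficients are a growing sequence $\lambda_n$ modulated by a reflectionless Jacobi matrix, possibly with Cantor spectrum. We prove a criterion for absolute continuity, with a Tur\'an type formula for the density, and a matching criterion for singularity. For subcritical almost Mathieu modulations with frequency of bounded type and regular growth, at almost every energy the measure is absolutely continuous if $\sum 1/(n\lambda_n)<\infty$ and zero-dimensional otherwise. We also find the transition point for power growth and the mobility edges for logarithmic growth.
\end{abstract}

\maketitle

\section{Introduction}

Given $a_n>0$ and $b_n\in\RR$, define polynomials $p_n$ by
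\[
\begin{gathered}
p_{-1}=0,\qquad p_0=1,\\
a_{n-1}p_{n-1}(x)+b_np_n(x)+a_np_{n+1}(x)=xp_n(x)\qquad(n\ge0).
\end{gathered}
\]
Under Carleman's condition $\sum1/a_n=\infty$ they are orthonormal with respect to exactly one probability measure $\mu$. The problem is to decide from the coefficients whether $\mu$ has a density, and to compute it.

For bounded coefficients of bounded variation along a period $N$, the density is recovered from the Tur\'an determinants $p_np_{n+N-1}-p_{n-1}p_{n+N}$, see \cite{DN,GVA}. For unbounded coefficients a formula was found by Aptekarev and Geronimo \cite{AG} when $N=1$, and by \'Swiderski \cite{Sw} for every $N$. The latter covers periodic modulations in the sense of Janas and Naboko \cite{JN}. \'Swiderski and Trojan went on to treat slowly oscillating coefficients and the parabolic case \cite{ST1,ST2}. All these results rest on convergence of the $N$-step transfer matrices. In the elliptic case they allow $a_n$ to grow arbitrarily slowly.

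Here we abandon periodicity. It turns out that the rate of growth then decides the spectral type. Let $\A$ be the operator on $\ell^2(\ZZ)$ given by
\[
(\A u)_n=\alpha_{n-1}u_{n-1}+\beta_nu_n+\alpha_nu_{n+1},
\]
where $\alpha_n>0$, $\beta_n\in\RR$, and $\alpha_n$, $1/\alpha_n$, $\beta_n$ are bounded. Write $\Sigma$ for its spectrum and $R_{ij}(z)$ for the entries of $(\A-z)^{-1}$. Let $(\lambda_n)$ be positive, nondecreasing and unbounded, with $\sum1/\lambda_n=\infty$. For $E\in\RR$ we consider
\begin{equation}\label{eq:model}
a_n=\alpha_n\sqrt{\lambda_n\lambda_{n+1}},\qquad b_n=(\beta_n-E)\lambda_n .
\end{equation}
Carleman's condition holds. Put $\eps_n=1/\lambda_n$ and $\Delta_n=\eps_n-\eps_{n+1}$. Then $u_n=\sqrt{\lambda_n}\,p_n(x)$ solves
\begin{equation}\label{eq:moving}
\alpha_{n-1}u_{n-1}+\beta_nu_n+\alpha_nu_{n+1}=(E+x\eps_n)u_n\qquad(n\ge0).
\end{equation}
This is the eigenvalue equation of $\A$ at an energy which drifts to $E$. If $\Sigma$ is a Cantor set, the energy passes infinitely many gaps on its way.

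A \emph{gap} is a bounded component $G$ of $\RR\setminus\Sigma$. Its length is $|G|$, and $d_G=\dist(E,G)$. We call $E\in\Sigma$ \emph{regular} if it is not an endpoint of a component of $\RR\setminus\Sigma$ and
\[
\sum_G\frac{|G|}{d_G}<\infty .
\]
For $X>0$ let $\calG(X)$ be the family of gaps to the right of $E$, and for $X<0$ the family of those to the left. The \emph{crossing time} of $G\in\calG(X)$ is
\[
n_G=n_G(X)=\max\{n:|X|\eps_n\ge d_G\},
\]
with $n_G=0$ if the set is empty. Finally, $\A$ is \emph{reflectionless} on a set $B$ if $\Re R_{nn}(t+i0)=0$ for all $n$ and almost all $t\in B$. Periodic operators are reflectionless on their spectra. By Kotani theory \cite{Si83}, so are almost all members of an ergodic family whose Lyapunov exponent vanishes on the spectrum.

\begin{theorem}[Fast crossings]\label{thm:ac}
Let $E$ be regular, and let $\A$ be reflectionless on $\Sigma\cap O$ for an open interval $O\ni E$. Let $X\ne0$, and let $I$ be the open interval with endpoints $0$ and $X$. Assume one of the following conditions:
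\begin{enumerate}[(a)]
\item $(\Delta_n)$ is nonincreasing and $\displaystyle\sum_{G\in\calG(X)}\frac{|G|}{\sqrt{\Delta_{n_G}}}<\infty$;
\item $\displaystyle\sum_{G\in\calG(X)}(n_G+1)|G|<\infty$.
\end{enumerate}
Then the limits $r_{ij}=\Im R_{ij}(E+i0)$ exist for $|i-j|\le1$, and
\[
S_n(x)=2\alpha_{n-1}^2\big(r_{n-1,n-1}u_n^2-2r_{n-1,n}u_{n-1}u_n+r_{nn}u_{n-1}^2\big),\qquad u_k=\sqrt{\lambda_k}\,p_k(x),
\]
converges locally uniformly on $I$ to a positive continuous function $S$. The measure $\mu$ is absolutely continuous on $I\cup\{0\}$, and
\begin{equation}\label{eq:density}
\mu'(x)=\frac1{\pi S(x)},\qquad x\in I.
\end{equation}
If \textup{(b)} holds for some $X_-<0$ and some $X_+>0$, all this is true with $I=(X_-,X_+)$.
\end{theorem}

Condition (a) compares the length of a gap with the square root of the speed at which it is crossed. This ratio is the parameter of the Landau--Zener problem \cite{Ze}. The next theorem shows that it is the right quantity.

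\begin{theorem}[Slow crossings]\label{thm:sing}
Let $E$ be regular, let $(\Delta_n)$ be nonincreasing, and let $X\neq0$. If
\begin{equation}\label{eq:slow}
\sup_{G\in\calG(X)}\frac{|G|^2}{\Delta_{n_G}\log(2+1/\Delta_{n_G})}=\infty,
\end{equation}
then on the half-line $\{x:x/X>1\}$ the measure $\mu$ is carried by a set of Hausdorff dimension zero.
\end{theorem}

When the gaps decay rapidly, the two theorems meet. For $\lambda_n=(n+1)^\kappa$ they locate the transition at the exponent $2\kappa/(1+\kappa)$ of approximation of $E$ by gaps. For $\lambda_n=\log(n+2)$ they give the exact mobility edges. For the almost Mathieu operator they give a zero--one law. Recall that $\omega$ is of \emph{bounded type} if $\inf_{k\ge1}k\dist(k\omega,\ZZ)>0$.

\begin{theorem}[Almost Mathieu modulations]\label{thm:amo}
Let $\alpha_n=1$ and $\beta_n=2\gamma\cos2\pi(\theta+n\omega)$, where $0<\gamma<1$, $\theta\in\RR$, and $\omega$ is of bounded type. Let $(\Delta_n)$ be nonincreasing.
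\begin{enumerate}[(a)]
\item If $\sum_{n\ge1}1/(n\lambda_n)<\infty$, then for almost every $E\in\Sigma$ the measure $\mu$ is absolutely continuous on $\RR$, with a positive continuous density given by \eqref{eq:density}.
\item If $\sum_{n\ge1}1/(n\lambda_n)=\infty$, then for almost every $E\in\Sigma$ the measure $\mu$ is carried by a set of Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

Here $\Sigma$ has positive Lebesgue measure, and every concave unbounded positive sequence $(\lambda_n)$ is admissible. Thus logarithmic growth, which is harmless in \cite{Sw}, typically destroys absolute continuity once the modulation is quasi-periodic.

The same series governs a question about bounded operators. Decaying perturbations of bounded variation preserve the absolutely continuous spectrum of free and periodic operators \cite{We,GVA}, but Last \cite{La} showed that this can fail for other backgrounds. For almost reducible quasi-periodic operators, Damanik, Li, You and Zhou \cite{DLYZ} proved stability under perturbations with a finite first moment. Corollary~\ref{cor:bounded} below gives the exact threshold for the almost Mathieu operator above: a convex decaying potential $W_n$ preserves the absolutely continuous spectrum if $\sum W_n/n<\infty$, and removes all of it otherwise.

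We do not treat non-regular $E$ or the narrow range between condition (a) and \eqref{eq:slow}. Nor do we decide whether the singular measures are pure point.

Section~\ref{sec:prelim} collects facts about Weyl matrices. Theorem~\ref{thm:ac} is proved in Section~\ref{sec:ac}. As in \cite{Sw}, we look for an almost conserved quadratic form. No such form can be obtained by diagonalizing transfer matrices, because they are hyperbolic in the gaps. Instead, we evaluate the Weyl matrix of $\A$ at height $\sqrt{\Delta_n}$ above the moving energy and extrapolate it back to the real line. Section~\ref{sec:sing} proves Theorem~\ref{thm:sing} by the barrier method, which goes back to \cite{SS}; see \cite{St} for slowly varying potentials. Section~\ref{sec:ae} deals with typical energies and Section~\ref{sec:ex} with examples.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants which may change from line to line. Replacing $(\beta_n,E,x,u_n)$ by $(-\beta_n,-E,-x,(-1)^nu_n)$ preserves \eqref{eq:moving}, so in the proofs we may take $X>0$. If $(\Delta_n)$ is nonincreasing, then
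\begin{equation}\label{eq:convex}
0<\Delta_n\le\frac{\eps_0}{n+1}.
\end{equation}

Equation \eqref{eq:moving} reads $U_{n+1}=T_n(E+x\eps_n)U_n$, where
\[
U_n=\begin{pmatrix}u_n\\ \alpha_{n-1}u_{n-1}\end{pmatrix},\qquad
T_n(z)=\frac1{\alpha_n}\begin{pmatrix}z-\beta_n&-1\\ \alpha_n^2&0\end{pmatrix}.
\]
For $z$ in the upper half-plane $\CC_+$ define the \emph{Weyl matrix}
\[
M_n(z)=\begin{pmatrix}R_{nn}(z)&\alpha_{n-1}R_{n-1,n}(z)-\frac12\\[2pt]
\alpha_{n-1}R_{n-1,n}(z)-\frac12&\alpha_{n-1}^2R_{n-1,n-1}(z)\end{pmatrix}.
\]
Let $u^\pm$ be the solutions of $\A u=zu$ which are square summable at $\pm\infty$. Let $U_n^\pm$ be the corresponding vectors and $w=\det(U_n^+,U_n^-)$. Then $R_{ij}=u_i^-u_j^+/w$ for $i\le j$, so that $2wM_n=U_n^+(U_n^-)^t+U_n^-(U_n^+)^t$. Hence
\begin{equation}\label{eq:cov}
M_{n+1}(z)=T_n(z)M_n(z)T_n(z)^t,\qquad\det M_n(z)=-\tfrac14 .
\end{equation}

On complex symmetric $2\times2$ matrices we use the norm
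\[
\|B\|=\sup\{|v^tBv|:v\in\RR^2,\ |v|=1\}.
\]
The following lemma is a matrix form of the exponential representation of reflectionless Green functions, cf.\ \cite{Cr}.

\begin{lemma}\label{lem:weyl}
Let $\A$ be reflectionless on $\RR\setminus\Omega$, and put
\[
D(z)=\int_\Omega\frac{\ud t}{|t-z|^2}.
\]
Then for all $n$ and all $z\in\CC_+$, with $y=\Im z$,
\[
\|M_n'\|\le\tfrac12D\|M_n\|,\qquad y\|M_n''\|\le2D\|M_n\|,\qquad\|\Re M_n\|\le\tfrac12yD\|M_n\| .
\]
\end{lemma}

\begin{proof}
The upper left entry of the first identity in \eqref{eq:cov} is
\[
\alpha_n^2R_{n+1,n+1}=(z-\beta_n)^2R_{nn}-2(z-\beta_n)(M_n)_{12}+\alpha_{n-1}^2R_{n-1,n-1}.
\]
So all entries of $M_n(t+i0)$ are purely imaginary for almost every $t\notin\Omega$.

Fix a unit vector $v\in\RR^2$. Up to a real constant, $f=v^tM_nv$ is the quadratic form of the resolvent on the vector $v_1\delta_n+v_2\alpha_{n-1}\delta_{n-1}$. Thus $f$ maps $\CC_+$ into $\CC_+$, and its boundary argument is $\pi/2$ almost everywhere off $\Omega$. The Herglotz representation of $\log f$ takes the form
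\begin{equation}\label{eq:exp}
\log f(z)=\log|f(i)|+\frac{i\pi}2+\int_\Omega\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\eta(t)\ud t,\qquad-\tfrac12\le\eta\le\tfrac12 .
\end{equation}
It gives $|f'/f|\le D/2$, $|(f'/f)'|\le D/y$ and $|\arg f-\pi/2|\le yD/2$. As $D\le\pi/y$, we also get $y|f''|\le(1+\pi/4)D|f|$. It remains to take suprema over $v$.
\end{proof}

To identify the density we use a standard variant of the Carmona--Simon formula \cite{Si07}.

\begin{lemma}\label{lem:CS}
Suppose that $\mu$ is unique. For any numbers $\zeta_n\in\CC_+$, the measures
\[
\frac{\Im\zeta_n}{\pi\,|p_n(x)+\zeta_na_{n-1}p_{n-1}(x)|^2}\ud x
\]
converge vaguely to $\mu$.
\end{lemma}

\begin{proof}
Let $q_n$ be the polynomials of the second kind, and set
\[
m_n=-\frac{q_n+\zeta_na_{n-1}q_{n-1}}{p_n+\zeta_na_{n-1}p_{n-1}} .
\]
For $z\in\CC_+$ the value $m_n(z)$ lies in the $n$th Weyl disc. These discs shrink to the Stieltjes transform of $\mu$. The rational function $m_n$ has no real poles and vanishes at infinity. Since $a_{n-1}(q_np_{n-1}-q_{n-1}p_n)=1$, it is the Stieltjes transform of the measure in the statement.
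\end{proof}

\section{Tur\'an forms and the density}\label{sec:ac}

Theorem~\ref{thm:ac} follows from the next proposition, in which the heights $y_n$ are at our disposal. The condition $\sum\eps_n=\infty$ is not needed in it.

\begin{proposition}\label{prop:ac}
Let $E$ and $\A$ be as in Theorem~\ref{thm:ac}. Let $X>0$, and let $K\subset[0,X)$ be compact. Let $(y_n)$ be positive, nonincreasing and convergent to $0$. Suppose that
\begin{gather}
y_n^2\le C(x\Delta_n+y_n-y_{n+1})\qquad(x\in K,\ n\ge0),\label{eq:H1}\\
\sum_{G\in\calG(X)}\frac{|G|}{y_{n_G}}<\infty .\label{eq:H2}
\end{gather}
Then $M_n(E+i0)=\frac i2P_n$, where the matrices $P_n$ are real, positive definite, bounded in $n$, and of determinant $1$. For every real $U_0\ne0$, the solution of \eqref{eq:moving} has the property that $\langle P_n^{-1}U_n,U_n\rangle$ converges uniformly on $K$ to a positive continuous function.
\end{proposition}

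\begin{proof}
We use Lemma~\ref{lem:weyl} with $\Omega=\RR\setminus(\Sigma\cap O)$. All constants below are independent of $x\in K$ and of the indices.

\emph{Step 1: integrals of $D$.} Choose $X'\in(0,X)$ with $K\subset[0,X']$. Let
\[
\calD=\bigcup_{n\ge0}\{E+s+iy:\ 0\le s\le X'\eps_n,\ y_n\le y\le y_0\},\qquad\varrho(t)=\dist(t,\calD).
\]
The closure of $\calD$ is compact and meets $\RR$ only at $E$.

Let $t\in G\in\calG(X)$. The rectangles with $n\le n_G$ are at distance at least $y_{n_G}$ from $t$. For $n>n_G$ we have $X'\eps_n<(X'/X)d_G$, so the remaining rectangles are at distance at least $(1-X'/X)d_G$. If $G$ lies to the left of $E$, then $\varrho\ge d_G$ on $G$. By \eqref{eq:H2} and regularity, $1/\varrho$ is integrable over the union of all gaps. The rest of $\Omega$ is separated from $E$, so there $\varrho(t)\ge c(1+|t|)$. Consequently
\[
\Phi(\ell)=\int_\Omega\min\Big(\frac{16}{\varrho(t)},\frac{\ell}{\varrho(t)^2}\Big)\ud t
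\]
is finite, and $\Phi(\ell)\to0$ as $\ell\to0$ by dominated convergence.

Call a polygonal curve \emph{monotone} if both coordinates are monotone along it. Its part in a disc of radius $r$ has length at most $4r$. Summing over dyadic annuli centred at $t$, we get $\int_\sigma|t-z|^{-2}|\mathrm dz|\le16/\varrho(t)$ for every monotone $\sigma\subset\calD$. Therefore
\begin{equation}\label{eq:curve}
\int_\sigma D(z)\,|\mathrm dz|\le\Phi(\ell)\qquad\text{if $\sigma\subset\calD$ is monotone of length at most $\ell$.}
\end{equation}
We also note the elementary bound
\begin{equation}\label{eq:harnack}
D(z')\ge\tfrac49D(z)\qquad\text{if }|z'-z|\le\tfrac12\Im z .
\end{equation}

\emph{Step 2: the matrices $P_n$.} On the top side of $\calD$ the matrices $M_m$ are bounded uniformly in $m$. Every point of $\calD$ is joined to that side by a vertical segment in $\calD$. Lemma~\ref{lem:weyl}, \eqref{eq:curve} and Gronwall's inequality give, for all $m$,
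\begin{equation}\label{eq:bounds}
\|M_m\|\le C,\qquad\|M_m'\|+y\|M_m''\|\le CD\qquad\text{on }\calD .
\end{equation}

Put $z_n=E+x\eps_n+iy_n$ and $\ell_n=X'\eps_n+y_n$. Consider the curve which goes horizontally from $z_n$ to $E+iy_n$, and then down to $E$. It is monotone, has length at most $\ell_n$, and lies in $\calD$ apart from its endpoint. By \eqref{eq:curve} and \eqref{eq:bounds}, the limit $M_m(E+i0)$ exists and
\begin{equation}\label{eq:close}
\|M_m(z_n)-M_m(E+i0)\|\le C\Phi(\ell_n).
\end{equation}
Applying \eqref{eq:harnack} to the initial piece of this curve of length $y_n/2$, we get
\begin{equation}\label{eq:yD}
y_nD(z_n)\le C\Phi(\ell_n).
\end{equation}
By the last inequality of Lemma~\ref{lem:weyl}, $M_m(E+i0)$ is purely imaginary. Write it as $\frac i2P_m$. Then $P_m\ge0$, $\|P_m\|\le C$, and $\det P_m=1$ by \eqref{eq:cov}. In particular, the matrices $P_m^{-1}$ are uniformly bounded.

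\emph{Step 3: an almost invariant form.} For $z=t+iy$ set
\[
Y_m(z)=M_m(z)-iyM_m'(z),\qquad Q_n=2\Im Y_n(z_n).
\]
By \eqref{eq:bounds}--\eqref{eq:yD},
\begin{equation}\label{eq:QP}
\|Q_n-P_n\|\le C\Phi(\ell_n).
\end{equation}
Write $T_n(z)=T+iyT'$, where $T=T_n(t)$ and $T'=\alpha_n^{-1}\big(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\big)$ are real. Insert \eqref{eq:cov} and its derivative into the definition of $Y_{n+1}$. The terms of first order in $yT'$ cancel, and we obtain
\[
Y_{n+1}=TY_nT^t+y^2\big(T'M_nT'^t+T'M_n'T^t+TM_n'T'^t+iyT'M_n'T'^t\big).
\]
Since $\Omega$ contains a half-line, $D\ge c$ on $\calD$. Thus, with $T=T_n(E+x\eps_n)$,
\begin{equation}\label{eq:err1}
\|Y_{n+1}(z_n)-TY_n(z_n)T^t\|\le Cy_n^2D(z_n).
\end{equation}

Let $\sigma_n\subset\calD$ go horizontally from $z_n$ to $E+x\eps_{n+1}+iy_n$, and then vertically to $z_{n+1}$. By \eqref{eq:H1} its length is at least $cy_n^2$. So \eqref{eq:harnack} bounds the right-hand side of \eqref{eq:err1} by $C\int_{\sigma_n}D\,|\mathrm dz|$. Next,
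\[
\partial_tY_m=M_m'-iyM_m'',\qquad\partial_yY_m=yM_m'',
\]
so by \eqref{eq:bounds} the same integral bounds $\|Y_{n+1}(z_{n+1})-Y_{n+1}(z_n)\|$. The curves $\sigma_n$, $n\ge N$, form one monotone curve of length at most $\ell_N$. Taking imaginary parts, we conclude that the numbers $e_n=\|Q_{n+1}-TQ_nT^t\|$ satisfy
\begin{equation}\label{eq:sum}
\sum_{n\ge N}e_n\le C\Phi(\ell_N).
\end{equation}

\emph{Step 4: convergence.} By \eqref{eq:QP} and \eqref{eq:sum} there is $n_0$ such that, for $n\ge n_0$, the eigenvalues of $Q_n$ and of $TQ_nT^t$ lie in a fixed compact subset of $(0,\infty)$. Let $F_n=\langle Q_n^{-1}U_n,U_n\rangle$, a positive continuous function of $x$. As $U_{n+1}=TU_n$,
\[
F_n=\langle(TQ_nT^t)^{-1}U_{n+1},U_{n+1}\rangle .
\]
Hence $|\log F_{n+1}-\log F_n|\le Ce_n$. By \eqref{eq:sum}, $\log F_n$ converges uniformly on $K$. Finally, $\langle P_n^{-1}U_n,U_n\rangle/F_n\to1$ uniformly by \eqref{eq:QP}.
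\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
In case (a), Proposition~\ref{prop:ac} applies with $y_n=\sqrt{\Delta_n}$ and any compact $K\subset(0,X)$. In case (b) it applies with $y_n=1/(n+1)$ and any compact $K\subset[0,X)$, because $y_n^2\le2(y_n-y_{n+1})$.

Since $\det P_n=1$, the inverse of $P_n$ is its adjugate. This gives $\langle P_n^{-1}U_n,U_n\rangle=S_n(x)$, so $S_n$ converges as claimed. Every positive definite form of determinant $1$ on $\RR^2$ can be written as $|v_1+\zeta v_2|^2/\Im\zeta$ with $\zeta\in\CC_+$. Let $\lambda_n\zeta_n$ be this number for $P_n^{-1}$; it does not depend on $x$. By \eqref{eq:model},
\[
S_n(x)=\frac{|p_n(x)+\zeta_na_{n-1}p_{n-1}(x)|^2}{\Im\zeta_n}.
\]
Lemma~\ref{lem:CS} now shows that $\mu$ coincides with $(\pi S)^{-1}\mathrm dx$ on every open interval where $S_n\to S>0$ locally uniformly. If (b) holds on both sides, $(X_-,X_+)$ is such an interval.

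It remains to exclude an atom at $0$. By \eqref{eq:cov}, $P_{n+1}=T_n(E)P_nT_n(E)^t$, so $S_n(0)$ is a positive constant. Thus $\lambda_n\big(p_{n-1}^2(0)+p_n^2(0)\big)\ge c$. Hence $\sum p_n^2(0)=\infty$, that is, $\mu(\{0\})=0$.
\end{proof}

\section{Barriers and singular measures}\label{sec:sing}

A gap which is crossed slowly forces polynomially bounded solutions to be very small somewhere. Again, $\sum\eps_n=\infty$ is not needed for this.

\begin{proposition}\label{prop:sing}
Assume the hypotheses of Theorem~\ref{thm:sing}, and let $x>X>0$. Let $u$ be a solution of \eqref{eq:moving} with $|u_n|\le C(n+1)\sqrt{\lambda_n}$. Then for every $A>0$,
\[
\liminf_{N\to\infty}N^A\sqrt{\lambda_N}\,|u_N|=0 .
\]
\end{proposition}

\begin{proof}
Let $G=(E+d,E+d+g)$ run through a sequence of distinct gaps along which the quotient in \eqref{eq:slow} tends to infinity. Then $g\to0$, and $g/d\to0$ by regularity. The function $s\log(2+1/s)$ is increasing, so $\Delta_{n_G}\to0$ and $n_G\to\infty$. Far enough along the sequence,
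\[
x\eps_{n_G}\ge(x/X)d\ge d+g .
\]
Let $m\ge n_G$ be the last index with $x\eps_m\ge d+3g/4$, and put $\Delta=\Delta_m\le\Delta_{n_G}$. Then
\begin{equation}\label{eq:big}
\frac{g^2}{\Delta\log(2+1/\Delta)}\to\infty .
\end{equation}
In particular, eventually $g^2\ge\Delta$ and $\ell=\lfloor g/(8x\Delta)\rfloor\ge1$. Since $(\Delta_n)$ is nonincreasing,
\begin{equation}\label{eq:window}
d+\tfrac14g\le x\eps_i\le d+\tfrac34g\qquad(m<i\le m+2\ell+2).
\end{equation}
For $m\le i\le m+2\ell+2$ we have $\lambda_i\le x/d\le C/\Delta$, and $i\le C/\Delta$ by \eqref{eq:convex}. So $|u_i|\le C\Delta^{-3/2}$ for these indices.

Let $L=\{m+1,\dots,m+2\ell+1\}$, with centre $N=m+\ell+1$. Let $V$ be the diagonal operator on $\ell^2(\ZZ)$ equal to $E+x\eps_i$ for $i\in L$, and to the midpoint of $G$ elsewhere. By \eqref{eq:window}, $B=\A-V$ is invertible and $\|B^{-1}\|\le4/g$.

We use the argument of Combes and Thomas \cite{CT}. If $c$ is small, conjugation by the diagonal operator $(e^{\pm cgi})_{i\in\ZZ}$ changes $B$ by at most $g/8$ in norm. Hence
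\[
|B^{-1}(i,k)|\le8g^{-1}e^{-cg|i-k|}.
\]
By \eqref{eq:moving}, the vector $B(u\mathbf 1_L)$ is supported on four sites at distance at least $\ell$ from $N$. Its entries are $O(\Delta^{-3/2})$. Therefore
\[
|u_N|\le Cg^{-1}\Delta^{-3/2}e^{-cg\ell}\le C\Delta^{-2}\exp(-cg^2/\Delta).
\]
By \eqref{eq:big} this is smaller than any power of $\Delta$. Since $N\to\infty$, while $N$ and $\lambda_N$ are at most $C/\Delta$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $J_N$ be the upper left $N\times N$ corner of the Jacobi matrix of $\mu$. The vector $(p_0(x),\dots,p_{N-1}(x))$ has norm at least $1$, and $J_N-x$ maps it to a vector of norm $a_{N-1}|p_N(x)|$. Thus
\[
\dist(x,\sigma(J_N))\le a_{N-1}|p_N(x)|\le C\sqrt{\lambda_N}\,|u_N| .
\]
The series $\sum(n+1)^{-2}p_n^2$ is $\mu$-integrable, so $|p_n(x)|\le C_x(n+1)$ for $\mu$-almost every $x$. By Proposition~\ref{prop:sing}, $\mu$-almost every $x>X$ belongs to
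\[
Z=\bigcap_{A\ge1}\{x:\dist(x,\sigma(J_N))\le N^{-A}\text{ for infinitely many }N\}.
\]
As $\sigma(J_N)$ has $N$ points, the $A$th set has Hausdorff dimension at most $2/A$. So $Z$ has dimension zero.
\end{proof}

\section{Typical energies}\label{sec:ae}

We begin with a sufficient condition which requires no regularity of $(\lambda_n)$ beyond monotonicity.

\begin{corollary}\label{cor:ae}
Let $\A$ be reflectionless on $\Sigma$. Suppose that for some integer $\nu\ge1$ its gaps can be enumerated so that $|G_j|\le C\exp(-cj^{1/\nu})$. If
\[
\sum_{n\ge2}\frac{(\log n)^{\nu-1}}{n\lambda_n}<\infty,
\]
then almost every $E\in\Sigma$ is regular and satisfies condition \textup{(b)} of Theorem~\ref{thm:ac} for all $X\neq 0$. For such $E$, the measure $\mu$ is absolutely continuous on $\RR$, with a positive continuous density given by \eqref{eq:density}.
\end{corollary}

\begin{proof}
By the Borel--Cantelli lemma, almost every $E\in\Sigma$ satisfies $d_{G_j}>j^{-2}$ for large $j$. Hence almost every $E\in\Sigma$ is regular.

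Let $n_j=\lceil\exp(\frac c2j^{1/\nu})\rceil$. At most $C(i+1)^{\nu-1}$ indices $j$ have $2^i\le n_j<2^{i+1}$. By monotonicity, our hypothesis gives $\sum_j\eps_{n_j}<\infty$. By the Borel--Cantelli lemma again, for almost every $E\in\Sigma$ and every $X$ we have $d_{G_j}>|X|\eps_{n_j}$ for large $j$. Then $n_{G_j}(X)\le n_j$, and $\sum_j(n_j+1)|G_j|<\infty$.
\end{proof}

This applies to small analytic potentials with a Diophantine vector of $\nu$ frequencies. For them the Lyapunov exponent vanishes on the spectrum \cite{El,HA}, and the gap with label $k\in\ZZ^\nu$ is exponentially small in $|k|$, see \cite{LYZZ}.

In the rest of this section $\A$ is the operator of Theorem~\ref{thm:amo}, and $\calN$ is its integrated density of states. We write $\{t\}$ for the fractional part of $t$, and use the following known facts.
\begin{enumerate}[(F1)]
\item $\A$ is reflectionless on $\Sigma$ for every $\theta$. Indeed, the Lyapunov exponent vanishes on $\Sigma$ by \cite{BJ}. Kotani theory \cite{Si83} gives the claim for almost every $\theta$, and the property passes to entrywise limits \cite{Re}.
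\item The gaps are $G_k$, $k\in\ZZ\setminus\{0\}$, where $\calN=\{k\omega\}$ on $G_k$. By a theorem of Leguil, You, Zhao and Zhou \cite{LYZZ},
\[
ce^{-C_1|k|}\le|G_k|\le Ce^{-c_1|k|}
\]
for some positive constants $c,C,c_1,C_1$.
\item $\calN$ is H\"older continuous with exponent $1/2$, see \cite{AJ}.
\item (Kurzweil \cite{Ku}.) If $\psi>0$ is nonincreasing and $\sum\psi(k)=\infty$, then almost every $t$ satisfies $\dist(k\omega-t,\ZZ)<\psi(k)$ for infinitely many $k\ge1$. This is where bounded type is essential.
\end{enumerate}

\begin{lemma}\label{lem:dos}
At every regular $E$ the derivative $\calN'(E)$ exists and is positive and finite.
\end{lemma}

\begin{proof}
Apply \eqref{eq:exp} to $f=R_{00}$, with $\Omega=\RR\setminus\Sigma$. The term $\log|f(i)|$ is bounded uniformly in $\theta$. By regularity, $1/|t-E|$ is integrable over $\Omega\cap[E-1,E+1]$. In a nontangential sector at $E$ we have $|t-z|\ge c|t-E|$. So, as $z\to E$ in the sector, $R_{00}(z)$ stays bounded uniformly in $\theta$ and tends to a point of the positive imaginary axis.

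The average of $R_{00}$ over $\theta$ is the Stieltjes transform of $\mathrm d\calN$. Hence the Poisson integral of $\mathrm d\calN$ has a positive finite nontangential limit at $E$. By Loomis' converse of Fatou's theorem \cite{Lo}, this limit equals $\calN'(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amo}]
Part (a) is Corollary~\ref{cor:ae} with $\nu=1$, by (F1) and (F2).

For (b), let $\psi_m(k)=m^{-1}\eps_{\lceil e^{mk}\rceil}$. This is nonincreasing in both $m$ and $k$. By Cauchy condensation, $\sum_k\psi_m(k)=\infty$ for every $m\ge1$. Let $B_\pm$ be the set of $t\in\RR/\ZZ$ such that, for every $m$,
\[
0<\{\pm(k\omega-t)\}<\psi_m(|k|)\qquad\text{for infinitely many }k\in\ZZ .
\]
By (F4), $B_+\cup B_-$ has full measure. Since $B_-=-B_+$, both sets have positive measure. For large $|k|$ we have $\psi_{m+1}(|k|)\le\psi_m(|k|+1)$, so $B_\pm+\omega\subset B_\pm$. By ergodicity of the rotation, both sets have full measure.

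By (F2), almost every $E\in\Sigma$ is regular. Since $\calN$ is monotone and $\calN'>0$ at these points, almost every $E\in\Sigma$ also satisfies $\calN(E)\in B_+\cap B_-$. Fix such an $E$ and any $X>0$. Choose $m>2C_1$ with $m\ge2/(X\calN'(E))$. For infinitely many $k$ the gap $G=G_k$ lies to the right of $E$ and
\[
d_G\le\frac{2\{k\omega-\calN(E)\}}{\calN'(E)}\le X\eps_{\lceil e^{m|k|}\rceil}.
\]
Then $n_G(X)\ge e^{m|k|}$, so $\Delta_{n_G}\le\eps_0e^{-m|k|}$ by \eqref{eq:convex}. By (F2), the quotient in \eqref{eq:slow} is at least $c|k|^{-1}e^{(m-2C_1)|k|}$, which is unbounded.

The same argument with $B_-$ works for $X<0$. Thus \eqref{eq:slow} holds for every $X\ne0$, and Theorem~\ref{thm:sing} with $X\to0^\pm$ completes the proof.
\end{proof}

Let $\A_+$ be the restriction of $\A$ to $\ell^2(\{0,1,\dots\})$.

\begin{corollary}\label{cor:bounded}
Let $(W_n)$ be a positive convex sequence tending to $0$. If $\sum_{n\ge1} W_n/n<\infty$, then $\Sigma$ is an essential support of the absolutely continuous spectrum of $\A_+\pm W$. Otherwise $\A_+\pm W$ has no absolutely continuous spectrum.
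\end{corollary}

\begin{proof}
The essential spectrum is contained in $\Sigma$. The eigenvalue equation at $E$ is \eqref{eq:moving} with $\eps_n=W_n$ and $x=\mp1$.

If the series converges, the proof of Corollary~\ref{cor:ae} and Proposition~\ref{prop:ac} show that all solutions are bounded for almost every $E\in\Sigma$. Up to a null set, such energies belong to the essential support of the absolutely continuous spectrum \cite{Si96}.

If the series diverges, the preceding proof gives \eqref{eq:slow} with $X=\mp1/2$ for all $E$ in a subset $\Sigma'\subset\Sigma$ of full measure. Repeat the proof of Theorem~\ref{thm:sing} with $E$ as the spectral variable and with the corners of $\A_+\pm W$ in place of $J_N$. It shows that on $\Sigma'$ the spectral measure is carried by a null set.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Periodic modulations]
Let $\A$ be $N$-periodic. Suppose that the matrix $\mathcal F_n=T_{n+N-1}(E)\cdots T_n(E)$ has negative discriminant $\discr\mathcal F=(\operatorname{tr}\mathcal F_n)^2-4$. There are finitely many gaps, so condition (b) holds for all $X$ and every $(\lambda_n)$.

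The only positive form of determinant $1$ preserved by $\mathcal F_n$ is $2|\det(\mathcal F_nv,v)|/\sqrt{-\discr\mathcal F}$. By \eqref{eq:cov} it equals $\langle P_n^{-1}v,v\rangle$. Since $U_{n+N}=\mathcal F_nU_n+o(1)$,
\[
S_n=\frac{2\alpha_{n-1}|u_nu_{n+N-1}-u_{n-1}u_{n+N}|}{\sqrt{-\discr\mathcal F}}+o(1).
\]
When $\lambda_{n+1}/\lambda_n\to1$, formula \eqref{eq:density} therefore becomes the formula of \cite[Theorem 1]{Sw}.
\end{example}

In the next two examples $\A$ is reflectionless on $\Sigma$, the point $E$ is regular, and
\begin{equation}\label{eq:fast}
\sum_G|G|^s<\infty\qquad\text{for every }s>0 .
\end{equation}
Upper and lower limits are taken along an enumeration of the gaps on one side of $E$. If there are finitely many such gaps, then $\mu$ is absolutely continuous on the corresponding half-line.

\begin{example}[Power growth]
Let $\lambda_n=(n+1)^\kappa$ with $0<\kappa\le1$. Put
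\[
\delta_\pm=\limsup_{G\in\calG(\pm1)}\frac{\log d_G}{\log|G|}.
\]
\emph{If $\delta_\pm<2\kappa/(1+\kappa)$, then on the half-line $\pm x>0$ the measure $\mu$ is absolutely continuous, with density \eqref{eq:density}. If $\delta_\pm>2\kappa/(1+\kappa)$, then it is zero-dimensional there.}

Indeed, $\Delta_n\asymp(n+1)^{-1-\kappa}$ and $n_G+1\asymp d_G^{-1/\kappa}$. So $\Delta_{n_G}\asymp d_G^{(1+\kappa)/\kappa}$ for each fixed $X$. In the first case $\Delta_{n_G}\ge c|G|^{2-\eta}$ for some $\eta>0$, and condition (a) follows from \eqref{eq:fast}. In the second case $\Delta_{n_G}\le C|G|^{2+\eta}$ for infinitely many $G$, which gives \eqref{eq:slow}.

For $\kappa=1$, condition (a) follows from regularity alone, without \eqref{eq:fast}.
\end{example}

\begin{example}[Logarithmic growth]\label{ex:log}
Let $\lambda_n=\log(n+2)$, and put
\[
x_\pm=\pm2\liminf_{G\in\calG(\pm1)}d_G\log\frac1{|G|}.
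\]
\emph{On $(x_-,x_+)$ the measure $\mu$ is absolutely continuous, with density \eqref{eq:density} away from $0$. Outside $[x_-,x_+]$ it is zero-dimensional.}

Here $n_G+2\asymp e^{|X|/d_G}$, and so
\[
\Delta_{n_G}\asymp e^{-|X|/d_G}(1+|X|/d_G)^{-2}.
\]
If $0<X<x_+$, then for some $\eta>0$ we have $X/d_G\le(2-\eta)\log(1/|G|)$ for all but finitely many $G\in\calG(X)$. Condition (a) follows from \eqref{eq:fast}. If $X>x_+$, then $X/d_G\ge(2+\eta)\log(1/|G|)$ infinitely often, which gives \eqref{eq:slow}. Negative $X$ are treated in the same way.
\end{example}

\begin{example}[An explicit matrix with both spectral types]
Let $0<\gamma<1$ and $\omega=(\sqrt5-1)/2$, and let $\theta$ be arbitrary. Take
\[
a_n=\sqrt{\log(n+2)\log(n+3)},\qquad b_n=2\gamma\log(n+2)\cos2\pi(\theta+n\omega).
\]
\emph{There is $x_c\in(0,\infty)$, independent of $\theta$, such that $\mu$ is absolutely continuous with positive density on $(-x_c,x_c)$, and is nonzero and zero-dimensional outside $[-x_c,x_c]$.}

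This is Example~\ref{ex:log} for the almost Mathieu operator at $E=0$. By symmetry, $\Sigma=-\Sigma$ and $\calN(0)=1/2$. Put $h_k=|\{k\omega\}-1/2|$. Then
\[
h_k\ge\tfrac12\dist(2k\omega,\ZZ)\ge c/|k| .
\]
By (F3) we have $d_{G_k}\ge c/k^2$, so $0$ is regular by (F2). Lemma~\ref{lem:dos} improves this to $d_{G_k}\asymp h_k$. By (F2) again,
\[
d_{G_k}\log(1/|G_k|)\asymp|k|h_k\qquad\text{for large }|k|.
\]
The right-hand side is bounded below. It is bounded above along a subsequence on each side of $E$, because the points $\{k\omega\}$, $1\le k\le n$, are $C/n$-dense in $[0,1]$. Hence $x_c=x_+=-x_-$ is positive and finite. Finally, the Jacobi matrix is unbounded, so $\mu$ has mass outside $[-x_c,x_c]$.
\end{example}

\end{document}
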